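\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sE{{\mathfrak E}} \def\sH{{\mathfrak H}}
\def\sK{{\mathfrak K}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\sR{{\mathfrak R}}
\def\dD{{\mathbb D}} \def\dZ{{\mathbb Z}}
\def\cL{{\mathcal L}} \def\cT{{\mathcal T}} \def\cU{{\mathcal U}}
\def\bJ{{\mathbf J}} \def\bL{{\mathbf L}} \def\bS{{\mathbf S}}
\def\wt{\widetilde}
\def\uphar{{\upharpoonright\,}}

\begin{document}
\title[The CMV realization theorem]
{A short proof of the realization theorem for block operator CMV matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Arlinski\u{\i} states that the block operator CMV
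matrices of a choice sequence define simple conservative systems, and
that these systems realize the Schur class function having this
sequence as its Schur parameters. We give a short elementary proof.
One substitution in the state equation produces the Schur recursion,
and an induction over the coordinates of the state space gives
simplicity. The argument needs no pseudo-inverses, no defect
subspaces of truncated CMV matrices, and no previous results on
realizations of Schur iterates. Isometric, co-isometric, and unitary
parameters require no separate treatment.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hilbert spaces in this paper are complex and separable, and
\textit{the space $\{0\}$ is allowed}. We write $\bL(\sM,\sN)$ for the
bounded linear operators from $\sM$ to $\sN$, and $(u,v)$ for the
vector of an orthogonal sum with components $u$ and $v$. For a
contraction $T\in\bL(\sM,\sN)$ let $D_T=(I-T^*T)^{1/2}$, and let
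$\sD_T$ be the closure of the range of $D_T$. Thus $D_T$ is injective
on $\sD_T$. The standard identity $TD_T=D_{T^*}T$ (see \cite{SF}) and
its adjoint show that the \textit{elementary rotation}
\[
\bJ_T=\begin{bmatrix}T&D_{T^*}\\ D_T&-T^*\end{bmatrix}:
\sM\oplus\sD_{T^*}\to\sN\oplus\sD_T
\]
is well defined and is inverse to $\bJ_T^*=\bJ_{T^*}$. So $\bJ_T$ is
unitary for every contraction $T$.

The \textit{Schur class} $\bS(\sM,\sN)$ consists of the holomorphic
functions on the unit disk $\dD$ whose values are contractions from
$\sM$ to $\sN$. The operator form of Schur's algorithm \cite{Schur}
is made possible by the following result of Shmul'yan and
Constantinescu; see \cite{Const}, \cite{BC}.

\begin{theorem}\label{MO}
If $\Theta\in\bS(\sM,\sN)$ and $\Gamma=\Theta(0)$, then there is a
function $\Theta_1\in\bS(\sD_\Gamma,\sD_{\Gamma^*})$ such that
\[
\Theta(\lambda)=\Gamma+\lambda D_{\Gamma^*}\Theta_1(\lambda)
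\bigl(I+\lambda\Gamma^*\Theta_1(\lambda)\bigr)^{-1}D_\Gamma,
\qquad\lambda\in\dD.
\]
\end{theorem}

A \textit{choice sequence} is a sequence of contractions
$\Gamma_n\in\bL(\sM_n,\sN_n)$, $n\ge0$, where
\[
\sM_0=\sM,\quad\sN_0=\sN,\qquad
\sM_{n+1}=\sD_{\Gamma_n},\quad\sN_{n+1}=\sD_{\Gamma_n^*}.
\]
Repeated use of Theorem \ref{MO} attaches to $\Theta_0=\Theta$ a
choice sequence $\{\Gamma_n\}_{n\ge0}$ and functions
$\Theta_n\in\bS(\sM_n,\sN_n)$ with
\begin{equation}\label{REC}
\Theta_n(\lambda)=\Gamma_n+\lambda D_{\Gamma_n^*}\Theta_{n+1}(\lambda)
\bigl(I+\lambda\Gamma_n^*\Theta_{n+1}(\lambda)\bigr)^{-1}D_{\Gamma_n},
\qquad n\ge0.
\end{equation}
These are the \textit{Schur parameters} and the \textit{Schur
iterates} of $\Theta$. After a unitary parameter all the spaces are
$\{0\}$, so the sequences may always be taken infinite. Theorem
\ref{MO} serves only to guarantee that every $\Theta$ has Schur
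parameters. The proof below uses nothing about them except
\eqref{REC}.

CMV matrices are the five-diagonal unitary matrices associated with
orthogonal polynomials on the unit circle in \cite{CMV}; their earlier
history is told in \cite{S3}. Arlinski\u{\i} \cite{Arl} defined them
for an arbitrary choice sequence. He proved that they give simple
conservative realizations of the function with these Schur parameters
and of all its iterates \cite[Theorems 5.2, 5.3 and Section 6]{Arl}.
For square matrix parameters of norm less than one, the result is
accessible through orthogonal polynomials and the Geronimus theorem
\cite{DPS}. In full generality the only proof we know is the one in
\cite{Arl}. It determines the defect subspaces of the truncated CMV
matrices and the kernels of the defect operators of their powers, and
deduces simplicity. It then applies the theory of \cite{ArlIter},
which passes from a simple realization of $\Theta$ to one of
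$\Theta_1$ by means of Moore--Penrose inverses. Sequences containing
an isometry or a co-isometry are discussed separately.

Our aim is a direct proof of the whole statement, Theorem \ref{MAIN}
below. We run the Schur step in the opposite direction, from
$\Theta_{n+1}$ to $\Theta_n$, where no defect operator has to be
inverted. The state equation of the $n$-th CMV system contains the
state equation of the next one, and the two scalar-looking relations
that remain are exactly \eqref{REC}. Simplicity is independent of this
computation and comes from the injectivity of $D_{\Gamma_n^*}$ on
$\sD_{\Gamma_n^*}$.

The underlying ideas have precedents. Kailath and Bruckstein \cite{KB}
obtained state-space models from a transmission line made of
elementary rotations. Fritzsche, Katsnelson, and Kirstein \cite{FKK}
treated the inverse Schur step as a Redheffer (feedback) coupling, for
scalar finite Blaschke products and Hessenberg matrices. Step 1 of our
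proof is a coupling of this kind. Splitting off the first rotation of
a scalar Hessenberg or CMV matrix is familiar from the
Ammar--Gragg--Reichel factorization; see \cite[Section 10]{S3} and
\cite[Appendix]{BSZ}. Related factorizations of block CMV matrices
yield Khrushchev formulas in \cite{CGVWW}. The comparison of Taylor
coefficients in Section \ref{SEC2} goes back to \cite{Schur} and
\cite{Const}, and Step 2 adapts the usual proof that the first basis
vector is cyclic for a Jacobi matrix. What we add is an arrangement of
these ideas which proves the general operator theorem in about a page.

Sections \ref{SEC2} and \ref{SEC3} contain the elementary facts we
need, with proofs. The theorem is proved in Section \ref{SEC4}. In
Section \ref{SEC5} we check that our matrices are those of \cite{Arl}
in the degenerate cases too, and in Section \ref{SEC6} we deduce the
operator models.

\section{The Schur recursion}\label{SEC2}

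\begin{proposition}\label{UNIQ}
Let $\{\Gamma_n\}_{n\ge0}$ be a choice sequence and let the functions
$\Theta_n\in\bS(\sM_n,\sN_n)$ satisfy \eqref{REC}. Then
\begin{enumerate}
\item $\Theta_0$ determines all $\Gamma_n$ and $\Theta_n$, so these
are the Schur parameters and the Schur iterates of $\Theta_0$;
\item the sequence $\{\Gamma_n\}_{n\ge0}$ determines all $\Theta_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\Gamma_n=\Theta_n(0)$. Put $Z=\lambda\Theta_{n+1}(\lambda)$
and $W=Z(I+\Gamma_n^*Z)^{-1}$. The equality
$D_{\Gamma_n^*}WD_{\Gamma_n}=\Theta_n(\lambda)-\Gamma_n$ determines
$W$, because $D_{\Gamma_n^*}$ is injective on $\sN_{n+1}$ and the
range of $D_{\Gamma_n}$ is dense in $\sM_{n+1}$. Finally,
$Z=W(I-\Gamma_n^*W)^{-1}$.

(2) Expand the inverse in \eqref{REC} in a Neumann series. Owing to
the factor $\lambda$, the $k$-th Taylor coefficient of $\Theta_n$
depends only on $\Gamma_n$ and on the coefficients of $\Theta_{n+1}$
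of orders less than $k$. Now use induction on $k$, for all $n$ at
once.
\end{proof}

\section{Conservative systems}\label{SEC3}

A \textit{conservative system} $\tau=\{U;\sM,\sN,\sH\}$ is given by a
unitary operator
\[
U=\begin{bmatrix}D&C\\ B&A\end{bmatrix}:\sM\oplus\sH\to\sN\oplus\sH.
\]
It \textit{realizes} its \textit{transfer function}
$\Theta_\tau(\lambda)=D+\lambda C(I-\lambda A)^{-1}B$, $\lambda\in\dD$.
For given $\lambda\in\dD$ and $\xi\in\sM$ the \textit{state equation}
\begin{equation}\label{STATE}
U(\xi,\lambda h)=(\sigma,h)
\end{equation}
has exactly one solution, namely
\[
h=(I-\lambda A)^{-1}B\xi,\qquad\sigma=\Theta_\tau(\lambda)\xi.
\]
Taking norms in \eqref{STATE} gives
$\|\xi\|^2-\|\sigma\|^2=(1-|\lambda|^2)\|h\|^2\ge0$. Hence
$\Theta_\tau\in\bS(\sM,\sN)$.

The system is \textit{simple} if the ranges of $A^kB$ and $A^{*k}C^*$,
$k\ge0$, span a dense subset of $\sH$, that is, if the subspace
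\[
\sR_\tau=\{h\in\sH:\ CA^kh=0,\ B^*A^{*k}h=0\ \text{for all }k\ge0\}
\]
is trivial. For $h\in\sR_\tau$ we have $U(0,h)=(0,Ah)$. Applying $U^*$
gives $B^*Ah=0$ and $A^*Ah=h$, whence $Ah\in\sR_\tau$. The same
reasoning works with $U$ and $U^*$ interchanged. Therefore
$\sR=\sR_\tau$ satisfies
\begin{equation}\label{RED}
U(\{0\}\oplus\sR)=\{0\}\oplus\sR.
\end{equation}
A subspace $\sR$ which reduces $A$ to a unitary operator also
satisfies \eqref{RED}, since $\|Ah\|=\|h\|$ forces $Ch=0$. So if
\eqref{RED} holds only for $\sR=\{0\}$, then $\tau$ is simple and $A$
is completely non-unitary.

Systems $\{U;\sM,\sN,\sH\}$ and $\{\wt U;\sM,\sN,\wt\sH\}$ are
\textit{unitarily equivalent} if $(I\oplus V)U=\wt U(I\oplus V)$ for
some unitary $V:\sH\to\wt\sH$. Such an equivalence preserves the
transfer function and all the properties just mentioned.

\section{Block operator CMV matrices and the realization theorem}
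\label{SEC4}

\subsection{The matrices}
Fix any choice sequence $\{\Gamma_n\}_{n\ge0}$ and write
\[
\bJ_n=\bJ_{\Gamma_n}:\sM_n\oplus\sN_{n+1}\to\sN_n\oplus\sM_{n+1}.
\]
For $n\ge0$ put
\begin{align*}
\sH_n&=\sM_{n+1}\oplus\sN_{n+2}\oplus\sM_{n+3}\oplus\cdots
      =\sM_{n+1}\oplus\wt\sH_{n+1},\\
\wt\sH_n&=\sN_{n+1}\oplus\sM_{n+2}\oplus\sN_{n+3}\oplus\cdots
      =\sN_{n+1}\oplus\sH_{n+1},\\
\cL_n&=\bJ_n\oplus\bJ_{n+2}\oplus\bJ_{n+4}\oplus\cdots:\
      \sM_n\oplus\wt\sH_n\to\sN_n\oplus\sH_n.
\end{align*}
The operators $\cL_n$ are unitary, and $\cL_{n+1}$ maps $\sH_n$ onto
$\wt\sH_n$. The \textit{block operator CMV matrices} of the sequence
$\Gamma_n,\Gamma_{n+1},\ldots$ are the unitary operators
\[
\cU_n=\cL_n(I_{\sM_n}\oplus\cL_{n+1}),\qquad
\wt\cU_n=(I_{\sN_n}\oplus\cL_{n+1})\cL_n.
\]
For $n=0$ this is the definition in \cite{Arl}, where $\cL_1$ is
called $\mathcal V_0$. Multiplying out, one gets
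\[
\cU_0=\begin{bmatrix}
\Gamma_0&D_{\Gamma_0^*}\Gamma_1&D_{\Gamma_0^*}D_{\Gamma_1^*}&0&0&\cdots\\
D_{\Gamma_0}&-\Gamma_0^*\Gamma_1&-\Gamma_0^*D_{\Gamma_1^*}&0&0&\cdots\\
0&\Gamma_2D_{\Gamma_1}&-\Gamma_2\Gamma_1^*&D_{\Gamma_2^*}\Gamma_3&
 D_{\Gamma_2^*}D_{\Gamma_3^*}&\cdots\\
0&D_{\Gamma_2}D_{\Gamma_1}&-D_{\Gamma_2}\Gamma_1^*&-\Gamma_2^*\Gamma_3&
 -\Gamma_2^*D_{\Gamma_3^*}&\cdots\\
\vdots&\vdots&\vdots&\vdots&\vdots&\ddots
\end{bmatrix},
\]
but we shall not need the entries. Consider the conservative systems
\[
\zeta_n=\{\cU_n;\sM_n,\sN_n,\sH_n\},\qquad
\wt\zeta_n=\{\wt\cU_n;\sM_n,\sN_n,\wt\sH_n\}.
\]
The compressions $\cT_n$ of $\cU_n$ to $\sH_n$ and $\wt\cT_n$ of
$\wt\cU_n$ to $\wt\sH_n$ are the \textit{truncated} CMV matrices.

\subsection{The theorem}

\begin{theorem}[Arlinski\u{\i}]\label{MAIN}
Let $\{\Gamma_n\}_{n\ge0}$ be an arbitrary choice sequence.
\begin{enumerate}
\item For each $n$ the conservative systems $\zeta_n$ and
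$\wt\zeta_n$ are unitarily equivalent and simple, and the contractions
$\cT_n$ and $\wt\cT_n$ are completely non-unitary.
\item The transfer function of $\zeta_0$ and $\wt\zeta_0$ has the
Schur parameters $\{\Gamma_n\}_{n\ge0}$.
\item If $\Theta\in\bS(\sM,\sN)$ has the Schur parameters
$\{\Gamma_n\}_{n\ge0}$, then $\zeta_0$ and $\wt\zeta_0$ realize
$\Theta$, and $\zeta_n$ and $\wt\zeta_n$ realize its $n$-th Schur
iterate.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition $(I\oplus\cL_{n+1})\cU_n=\wt\cU_n(I\oplus\cL_{n+1})$.
Hence $\zeta_n$ and $\wt\zeta_n$ are unitarily equivalent, and it is
enough to study $\zeta_n$. Let $\Psi_n\in\bS(\sM_n,\sN_n)$ be its
transfer function.

\smallskip
\textit{Step 1: the functions $\Psi_n$ satisfy \eqref{REC}.}
Fix $\lambda\in\dD$ and $\xi\in\sM_n$. By \eqref{STATE} there is
$h\in\sH_n$ with
\[
\cL_n(\xi,\lambda\cL_{n+1}h)=(\sigma,h),\qquad\sigma=\Psi_n(\lambda)\xi.
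\]
Write $\lambda\cL_{n+1}h=(y,g)$, where $y\in\sN_{n+1}$ and
$g\in\sH_{n+1}$. Since $\cL_n=\bJ_n\oplus\cL_{n+2}$, the equation says
that
\begin{equation}\label{SPLIT}
\bJ_n(\xi,y)=(\sigma,x),\qquad h=(x,\cL_{n+2}g)
\end{equation}
for some $x\in\sM_{n+1}$. Substitute this $h$ into the definition of
$(y,g)$:
\[
(y,g)=\lambda\cL_{n+1}(x,\cL_{n+2}g)=\cU_{n+1}(\lambda x,\lambda g).
\]
This is the state equation of $\zeta_{n+1}$ with input $\lambda x$.
Hence $y=\lambda\Psi_{n+1}(\lambda)x$, and the first equality in
\eqref{SPLIT} becomes
\[
\sigma=\Gamma_n\xi+\lambda D_{\Gamma_n^*}\Psi_{n+1}(\lambda)x,\qquad
\bigl(I+\lambda\Gamma_n^*\Psi_{n+1}(\lambda)\bigr)x=D_{\Gamma_n}\xi.
\]
As $\|\lambda\Gamma_n^*\Psi_{n+1}(\lambda)\|<1$, we can eliminate $x$,
and the result is \eqref{REC}. Statements (2) and (3) now follow from
parts (1) and (2) of Proposition \ref{UNIQ}, respectively.

\smallskip
\textit{Step 2: simplicity.}
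Since $\zeta_n$ is the system $\zeta_0$ of a shifted choice sequence,
we need only consider $\zeta_0$. Let a subspace $\sR\subset\sH_0$
satisfy \eqref{RED} with $U=\cU_0$. Putting $\wt\sR=\cL_1\sR$, we have
\[
\cL_1\sR=\wt\sR,\qquad\cL_0(\{0\}\oplus\wt\sR)=\{0\}\oplus\sR.
\]
Regard $\sR$ as a subspace of $\sN_0\oplus\sM_1\oplus\sN_2\oplus\cdots$
and $\wt\sR$ as a subspace of $\sM_0\oplus\sN_1\oplus\sM_2\oplus\cdots$.
We claim that the $k$-th coordinate of every vector in $\sR$ and in
$\wt\sR$ is zero. This is true for $k=0$; assume it for some $k$. The
operator $\cL_0$ (if $k$ is even) or $\cL_1$ (if $k$ is odd) maps one
of the two subspaces \textit{onto} the other, and it acts on the
coordinates $k$, $k+1$ as $\bJ_k$. So the $(k+1)$-th coordinates $y$
of a vector of the first subspace and $x$ of its image satisfy
\[
(0,x)=\bJ_k(0,y)=(D_{\Gamma_k^*}y,-\Gamma_k^*y).
\]
Since $y\in\sD_{\Gamma_k^*}$, we get $y=0$ and then $x=0$. This proves
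the claim for $k+1$. Thus $\sR=\{0\}$, and (1) follows by the
criterion after \eqref{RED}.
\end{proof}

\begin{remark}
The proof did not assume that a function with the given parameters
exists, or that Schur class functions have conservative realizations.
Together with Theorem \ref{MO} it therefore proves both facts. In
particular we recover Constantinescu's theorem \cite{Const} that the
Schur algorithm is a bijection of $\bS(\sM,\sN)$ onto the set of
choice sequences.
\end{remark}

\section{Isometric, co-isometric, and unitary parameters}\label{SEC5}

Nothing above required the defect subspaces to be nonzero, so there
are no cases left to prove. We only record what the rotations become
when some $\Gamma_m$ is an isometry or a co-isometry.
\begin{itemize}
\item If $\Gamma_m$ is isometric and $\sE=\ker\Gamma_m^*$, then
$\sM_n=\{0\}$ and $\sN_n=\sE$ for $n>m$. Hence
$\bJ_m=\begin{bmatrix}\Gamma_m&I_\sE\end{bmatrix}$, and $\bJ_n=I_\sE$
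for $n>m$.
\item If $\Gamma_m$ is co-isometric and $\sE=\ker\Gamma_m$, then
$\sM_n=\sE$ and $\sN_n=\{0\}$ for $n>m$. Hence
$\bJ_m=\begin{bmatrix}\Gamma_m\\ D_{\Gamma_m}\end{bmatrix}$, and
$\bJ_n=I_\sE$ for $n>m$.
\item If $\Gamma_m$ is unitary, then $\bJ_m=\Gamma_m$ and all later
spaces are $\{0\}$.
\end{itemize}
These are the replacements by which the matrices of \cite[Section
6]{Arl} are defined. After the zero summands are deleted, our $\cU_0$
and $\wt\cU_0$ are exactly those semi-infinite or finite block
matrices.

\section{CMV models of unitary operators and contractions}\label{SEC6}

For completeness we derive the models of \cite[Sections 7 and 8]{Arl}.
Here, and only here, we use the classical fact that two simple
conservative systems with equal transfer functions are unitarily
equivalent \cite{Br}. By Theorem \ref{MAIN}, every simple conservative
system is then unitarily equivalent to the systems $\zeta_0$ and
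$\wt\zeta_0$ built from the Schur parameters of its transfer function.

\begin{corollary}
\begin{enumerate}
\item Let $U$ be unitary in $\sK$, and let $\sM$ be a subspace such
that the $U^k\sM$, $k\in\dZ$, span a dense subset of $\sK$. Then $U$
is unitarily equivalent to the matrices $\cU_0$ and $\wt\cU_0$ built
from the Schur parameters of the transfer function of
$\{U;\sM,\sM,\sK\ominus\sM\}$.
\item Let $T$ be a completely non-unitary contraction in $\sH$, and
let $\{\Gamma_n\}$ be the Schur parameters of its characteristic
function
\[
\Phi_T(\lambda)=\bigl(-T+\lambda D_{T^*}(I-\lambda T^*)^{-1}D_T\bigr)
\uphar\sD_T.
\]
Then $T$ is unitarily equivalent to the matrices $\cT_0$ and
$\wt\cT_0$ built from $\{\Gamma_n^*\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A subspace satisfying \eqref{RED} is orthogonal to every $U^k\sM$.
So it is trivial, and the system is simple.

(2) The system
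\[
\left\{\begin{bmatrix}-T^*&D_T\\ D_{T^*}&T\end{bmatrix};
\sD_{T^*},\sD_T,\sH\right\}
\]
is conservative. It is simple, because a subspace satisfying
\eqref{RED} reduces $T$ to a unitary operator. Its transfer function
is $\Phi_T(\bar\lambda)^*$. Taking adjoints in \eqref{REC} and using
$(I+XY)^{-1}X=X(I+YX)^{-1}$, we see that this function has the Schur
parameters $\{\Gamma_n^*\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arl}
Yu.~Arlinski\u{\i}, Conservative discrete time-invariant systems and
block operator CMV matrices, Methods Funct. Anal. Topology 15 (2009),
no.~3, 201--236; arXiv:0808.1700. (Numbering is that of the arXiv
text.)

\bibitem{ArlIter}
Yu.~Arlinski\u{\i}, Iterates of the Schur class operator-valued
function and their conservative realizations, Operators and Matrices 3
(2009); arXiv:0801.4267.

\bibitem{BC}
M.~Bakonyi and T.~Constantinescu, \textit{Schur's algorithm and
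several applications}, Pitman Research Notes in Mathematics 261,
Longman, 1992.

\bibitem{BSZ}
J.~Breuer, B.~Simon, and O.~Zeitouni, Large deviations and sum rules
for spectral theory: a pedagogical approach, J. Spectr. Theory 8
(2018); arXiv:1608.01467.

\bibitem{Br}
M.S.~Brodski\u{\i}, Unitary operator colligations and their
characteristic functions, Russian Math. Surveys 33 (1978), no.~4,
159--191.

\bibitem{CMV}
M.J.~Cantero, L.~Moral, and L.~Vel\'azquez, Five-diagonal matrices and
zeros of orthogonal polynomials on the unit circle, Linear Algebra
Appl. 362 (2003), 29--56.

\bibitem{CGVWW}
C.~Cedzich, F.A.~Gr\"unbaum, L.~Vel\'azquez, A.H.~Werner, and
R.F.~Werner, A quantum dynamical approach to matrix Khrushchev's
formulas, Comm. Pure Appl. Math. 69 (2016); arXiv:1405.0985.

\bibitem{Const}
T.~Constantinescu, Operator Schur algorithm and associated functions,
Math. Balkanica 2 (1988), 244--252.

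\bibitem{DPS}
D.~Damanik, A.~Pushnitski, and B.~Simon, The analytic theory of matrix
orthogonal polynomials, Surv. Approx. Theory 4 (2008), 1--85.

\bibitem{FKK}
B.~Fritzsche, V.~Katsnelson, and B.~Kirstein, The Schur algorithm in
terms of system realizations, arXiv:0805.4732.

\bibitem{KB}
T.~Kailath and A.M.~Bruckstein, Naimark dilations, state-space
generators and transmission lines, Oper. Theory Adv. Appl. 17 (1986),
173--186.

\bibitem{Schur}
I.~Schur, \"Uber Potenzreihen, die im Innern des Einheitskreises
beschr\"ankt sind, J. Reine Angew. Math. 147 (1917), 205--232; 148
(1918), 122--145.

\bibitem{S3}
B.~Simon, CMV matrices: five years after, J. Comput. Appl. Math. 208
(2007), 120--154.

\bibitem{SF}
B.~Sz.-Nagy and C.~Foias, \textit{Harmonic analysis of operators on
Hilbert space}, North-Holland, 1970.

\end{thebibliography}
\end{document}
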